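\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rr}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The Lamm-Rivi\`ere system: angular energy identity]{The Lamm-Rivi\`ere system: a short proof of the angular energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the angular energy quantization of Guo, Qi, Sun and Wang for the four-dimensional system
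$$\Delta^2u=\Delta(V\cdot\nabla u)+\divv(w\nabla u)+(\nabla\omega+F)\cdot\nabla u+f,\qquad f\in L\log L.$$
Kato's inequality replaces the gauge and the conservation law, and a single selection of balls replaces the bubble tree. We also show that the angular Hessian in the statement must be taken in a polar frame: with Cartesian components the statement is false.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $B_1$ for the unit ball of $\rr^4$, and let $\mathcal N\subset\rr^n$ be a closed submanifold. A map $u\in W^{2,2}(B_1,\mathcal N)$ is extrinsic biharmonic if it is critical for $\int|\Delta u|^2$. It is intrinsic biharmonic if it is critical for the same integral with $\Delta u$ projected onto $T_u\mathcal N$. The regularity theory of these maps begins with Chang, Wang and Yang \cite{CWY}. Lamm and Rivi\`ere \cite{LR} put both Euler-Lagrange equations in the form
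\begin{equation}\label{eq:system}
\Delta^2u=\Delta(V\cdot\nabla u)+\divv(w\nabla u)+(\nabla\omega+F)\cdot\nabla u+f
\end{equation}
with $f=0$, where $u\in W^{2,2}(B_1,\rr^n)$ and
\begin{gather*}
V\in W^{1,2}(B_1,M_n\otimes\wedge^1\rr^4),\qquad w\in L^2(B_1,M_n),\\
\omega\in L^2(B_1,so_n),\qquad F\in L^{\frac43,1}(B_1,M_n\otimes\wedge^1\rr^4).
\end{gather*}
They used the antisymmetry of $\omega$ to construct a gauge in which \eqref{eq:system} becomes a conservation law, and deduced that solutions are continuous. Starting from this law, Guo, Xiang and Zheng \cite{GXZ} developed the regularity and compactness theory for $f\in L^p$ and $f\in L\log L$.

Bounded sequences of solutions can concentrate and form bubbles, as Sacks and Uhlenbeck \cite{SU} found for harmonic maps. For biharmonic maps the bubbles account for all the lost energy; see Hornung-Moser \cite{HM}, Wang-Zheng \cite{WZ}, Laurain-Rivi\`ere \cite{LaR4} and Liu-Yin \cite{LY}. For general second order systems with antisymmetric potentials, Laurain and Rivi\`ere \cite{LaR2} showed that the angular energy is quantized and that the radial energy need not be. The corresponding theorem for \eqref{eq:system} was anticipated in \cite{LaR4} and is the main result of Guo, Qi, Sun and Wang \cite{GQSW}. Their argument uses the gauge of \cite{LR}, the theory of \cite{GXZ}, a Hodge decomposition, expansions in spherical harmonics and an iterated blow-up. We give a proof that needs none of these.

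Given a centre $a$, put $r=|x-a|$, $\nu=\nabla r$ and $\nabla^Tv=\nabla v-(\partial_rv)\nu$. Let $e_1,e_2,e_3$ be an orthonormal basis of $\nu^\perp$. Differentiating, and using $\partial_\nu\nu=0$ and $\partial_{e_\alpha}\nu=e_\alpha/r$, we find that the \emph{angular Hessian} $\nabla\nabla^Tv$ satisfies
\begin{equation}\label{eq:angular}
|\nabla\nabla^Tv|^2=\sum_{\alpha=1}^3\Big|(\nabla^2v)e_\alpha-\frac{\partial_rv}{r}e_\alpha\Big|^2+\frac{|\nabla^Tv|^2}{r^2}.
\end{equation}
We abbreviate the coefficients by $Q=(V,w,\omega,F)$ and the system \eqref{eq:system} by $\LL_Qu=f$.

\begin{theorem}\label{thm:main}
Suppose that $\LL_{Q_k}u_k=f_k$ weakly in $B_1$, and that
\begin{equation}\label{eq:bound}
\|u_k\|_{W^{2,2}}+\|V_k\|_{W^{1,2}}+\|w_k\|_{L^2}+\|\omega_k\|_{L^2}+\|F_k\|_{L^{\frac43,1}}+\|f_k\|_{L\log L}\le\Lambda
\end{equation}
on $B_1$. Along a subsequence, $(u_k,Q_k,f_k)$ converges weakly to a triple $(u_\infty,Q_\infty,f_\infty)$ in the same spaces, and $\LL_{Q_\infty}u_\infty=f_\infty$. Furthermore, for some $l\ge1$ and each $1\le i\le l$, there are

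{\upshape(i)} a solution $\theta^i$ of a system $\LL_{Q^i}\theta^i=0$ on $\rr^4$, with $\omega^i$ antisymmetric and
$$\nabla^2\theta^i,\ \nabla V^i,\ w^i,\ \omega^i\in L^2(\rr^4),\qquad\nabla\theta^i,\ V^i\in L^4(\rr^4),\qquad F^i\in L^{\frac43,1}(\rr^4);$$

{\upshape(ii)} points $a_k^i\to a^i\in B_1$;

{\upshape(iii)} positive numbers $\lambda_k^i\to0$,

\noindent for which the following holds. We have $u_k\to u_\infty$ in $W^{2,2}_{\loc}(B_1\setminus\{a^1,\dots,a^l\})$, and the remainder
$$R_k=u_k-u_\infty-\sum_{i=1}^l\theta^i_k,\qquad\theta_k^i=\theta^i\big((\cdot-a_k^i)/\lambda_k^i\big),$$
satisfies
\begin{equation}\label{eq:main}
\|\nabla\nabla^TR_k\|_{L^2(K)}+\|\nabla R_k\|_{L^4(K)}\to0\qquad\text{for every compact }K\subset B_1.
\end{equation}
Here $\nabla\nabla^T$ is computed at $x$ with the centre $a_k^i$, where $i$ is the first index that attains
$$d_k(x)=\min_{1\le i\le l}\big(\lambda_k^i+|x-a_k^i|\big).$$
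\end{theorem}

Since $L^p(B_1)$ is reflexive and embeds in $L\log L(B_1)$ for $1<p<\infty$, we obtain the following.

\begin{corollary}
The same conclusions hold if $f_k$ is bounded in $L^p(B_1)$ for some $1<p<\infty$, and then $f_k\rightharpoonup f_\infty$ in $L^p(B_1)$.
\end{corollary}

The hypotheses of Theorem \ref{thm:main} are those of \cite[Theorem 1.1]{GQSW}. Two customary conventions apply. Weak convergence means weak-$*$ convergence for $F_k$, and weak $L^1$ convergence for $f_k$. The Sobolev spaces on $\rr^4$ are the homogeneous ones spelled out in (i); even the inverse stereographic projection, which is the model bubble, has no $L^2$ gradient.

The meaning of the angular Hessian needs more care. In \cite{GQSW} the conclusion is written as
\begin{equation}\label{eq:source}
\|\langle\nabla^2R_k,X_k\rangle\|_{L^2_\loc}+\|\langle\nabla R_k,X_k\rangle\|_{L^4_\loc}\to0,\qquad X_k=\nabla^\perp d_k,
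\end{equation}
so that $X_k$ is a unit field orthogonal to $\nabla d_k=\nu$. For the second term, \eqref{eq:main} gives more, since it controls the whole gradient. The first term is a tangential derivative of $\nabla R_k$, and it depends on the frame in which $\nabla R_k$ is written. In a polar frame it consists of tangential derivatives of $\partial_rR_k$ and $\nabla^TR_k$, and these tend to zero by \eqref{eq:main}. Indeed, by \eqref{eq:angular}, $\nabla\nabla^Tv$ controls \emph{every} linear expression in $(\nabla^2v,r^{-1}\nabla v)$ that has bounded coefficients and vanishes for radial $v$. In the Cartesian frame the first term is $(\nabla^2R_k)X_k$, which does not vanish for radial functions. Here \eqref{eq:main} gives
$$\big\|(\nabla^2R_k)X_k-r^{-1}(\partial_rR_k)X_k\big\|_{L^2(K)}\to0,$$
and the radial term cannot be dropped.

\begin{proposition}\label{prop:example}
The functions $u_k=(\log k)^{-1/2}\log(k^{-2}+|x|^2)$, $k\ge5$, satisfy the hypotheses of Theorem \ref{thm:main} with $f_k=0$, and $u_\infty=0$. For any finitely many $\theta^i$ with $\nabla^2\theta^i\in L^2(\rr^4)$, any points $a_k^i$, any $\lambda_k^i>0$ and any unit vector fields $X_k$,
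$$\liminf_{k\to\infty}\|(\nabla^2R_k)X_k\|_{L^2(B_{1/2})}>0.$$
\end{proposition}

Thus the Cartesian reading of \eqref{eq:source} is false, and Theorem \ref{thm:main} proves \eqref{eq:source} in every reading that gives radial functions no angular energy. The example points to a step that fails in the proof of \cite[Theorem 3.3]{GQSW}. There the $L^{2,1}$ norm of $a+b|x|^{-2}$ on an annulus is bounded uniformly by its $L^2$ norm on a slightly larger one. For $a=0$ and inner radius $s$, these norms are of order $|\log s|$ and $|\log s|^{1/2}$.

Our proof has three ingredients.
\begin{itemize}
\item After a correction, $\Delta u$ solves a system $\Delta y+\omega y=G$. Since $y\cdot\omega y=0$, Kato's inequality \cite{Kato} bounds $|y|$ by the Newtonian potential of $|G|$. A Neumann series then gives all the local theory that we need. The local results are due to \cite{LR,GXZ}; see Sharp-Topping \cite{ST} for dimension two. Rivi\`ere \cite{Riv} studied $\Delta y+\omega y=0$ by constructing a gauge and applying the maximum principle to that gauge. We apply it to $|y|$ itself.
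\item On a neck, we test the equation with $u$ minus its spherical mean. Comparison with radial functions comes from \cite{SU,DT}, and was used for biharmonic maps in \cite{HM,WZ,LY}.
\item All points and scales are chosen before any blow-up, by repeatedly taking a smallest ball that carries a fixed amount of new coefficient energy. Choices of this kind appear in \cite{BC,BR}.
\end{itemize}
Beyond textbook real analysis and Sobolev theory, we quote only the Lorentz space inequalities in Proposition \ref{prop:lorentz}.

Section \ref{sec:prelim} contains the local theory, and Section \ref{sec:annulus} the estimate on necks. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Proposition \ref{prop:example} in Section \ref{sec:example}.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

\subsection{Function spaces}

Let $g^*$ be the decreasing rearrangement of $|g|$, and let $g^{**}(t)=t^{-1}\sup_{|A|\le t}\int_A|g|$. For $1<p<\infty$ and $1\le q\le\infty$ we use the norms
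$$\|g\|_{L^{p,q}}=\|t^{1/p}g^{**}(t)\|_{L^q(dt/t)},\qquad\|g\|_{L\log L}=\int_0^\infty g^*(t)\log(2+1/t)\,dt.$$
The first is lower semicontinuous under weak $L^1$ convergence. It is comparable to $\|t^{1/p}g^*(t)\|_{L^q(dt/t)}$ and to $\big\|s\,|\{|g|>s\}|^{1/p}\big\|_{L^q(ds/s)}$. Set $I_\alpha g=|x|^{\alpha-4}*g$.

\begin{proposition}[\cite{ONeil,Ziemer}]\label{prop:lorentz}
The following maps are bounded.
\begin{enumerate}
\item Multiplication $L^{p_1,q_1}\times L^{p_2,q_2}\to L^{p,q}$, if $\frac1p=\frac1{p_1}+\frac1{p_2}<1$ and $\frac1q=\frac1{q_1}+\frac1{q_2}\le1$; and multiplication $L^{p,1}\times L^{p',\infty}\to L^1$.
\item $I_\alpha\colon L^{p,q}(\rr^4)\to L^{s,q}(\rr^4)$, if $\alpha>0$ and $\frac1s=\frac1p-\frac\alpha4>0$; and $I_2\colon L^1(\rr^4)\to L^{2,\infty}(\rr^4)$.
\item The inclusion $W^{1,2}\to L^{4,2}$ on a bounded smooth domain of $\rr^4$.
\end{enumerate}
\end{proposition}

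For a measurable set $A$, define
\begin{align*}
E(v;A)&=\|\nabla^2v\|_{L^2(A)}+\|\nabla v\|_{L^{4,2}(A)},\\
[Q]_A&=\|V\|_{L^{4,2}(A)}+\|w\|_{L^2(A)}+\|\omega\|_{L^2(A)}+\|F\|_{L^{\frac43,1}(A)}.
\end{align*}
Both are subadditive in $A$. If they are finite on a set, they tend to zero along subsets $A_k$ such that $|A_k\cap B_M|\to0$ for every $M$. Since $r^{-1}\in L^{4,\infty}$, for every centre we have
\begin{equation}\label{eq:hardy}
\|r^{-1}\nabla v\|_{L^2(A)}+\|\nabla\nabla^Tv\|_{L^2(A)}+\|\nabla v\|_{L^4(A)}\le CE(v;A).
\end{equation}
Let $A_m$ be disjoint subsets of $A$. If $q\le p$, Minkowski's inequality applied to the distribution functions gives $\sum_m\|g\|_{L^{p,q}(A_m)}^p\le C\|g\|_{L^{p,q}(A)}^p$. Each norm in $[Q]$ has $q\le p\le4$, so
\begin{equation}\label{eq:count}
\sum_m[Q]_{A_m}^4\le C[Q]_A^4.
\end{equation}
The rescaling
\begin{equation}\label{eq:scale}
(\hat u,\hat V,\hat w,\hat\omega,\hat F,\hat f)(x)=(u,\rho V,\rho^2w,\rho^2\omega,\rho^3F,\rho^4f)(x_0+\rho x)
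\end{equation}
preserves the system and the quantities $E$, $[Q]$, $\|\nabla V\|_{L^2}$ and $\|f\|_{L^1}$. For $\rho\le1$ it does not increase $\|f\|_{L\log L}$.

\begin{lemma}\label{lem:LlogL}
If $\|f\|_{L\log L(B_1)}\le\Lambda$, then $\int_{B_1}|f|\log(1+|f|)\le C(\Lambda)$, and for $A\subset B_1$,
$$\|f\|_{L^1(A)}\le\frac{\Lambda}{\log(2+1/|A|)},\qquad\|f\|_{L\log L(A)}\le2\int_A|f|\log(1+|f|)+C|A|^{1/2}.$$
\end{lemma}

\begin{proof}
The $L^1$ bound follows from $\int_A|f|\le\int_0^{|A|}f^*$. It gives $f^*(t)\le2\Lambda/t$, and hence the first assertion. For the last, use Young's inequality $ab\le a\log(1+a)+e^b$ with $a=(f\one_A)^*(t)$ and $b=\frac12\log(2+1/t)$, and integrate over $0<t<|A|$.
\end{proof}

\subsection{Regularity and compactness}

Put $P=w+\omega$. The product $\nabla\omega\cdot\nabla u$ is the distribution $\divv(\omega\nabla u)-\omega\Delta u$, so
$$\LL_Qu=\Delta(\Delta u-V\cdot\nabla u)-\divv(P\nabla u)+\omega\Delta u-F\cdot\nabla u.$$
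Thus $u$ is a weak solution when
\begin{equation}\label{eq:weak}
\int\Delta u\cdot\Delta\psi=\int(V\cdot\nabla u)\cdot\Delta\psi-(P\nabla u)\cdot\nabla\psi+(F\cdot\nabla u-\omega\Delta u+f)\cdot\psi
\end{equation}
for all $\psi\in C_c^\infty$. By mollification, \eqref{eq:weak} extends to compactly supported $\psi\in W^{2,2}\cap L^\infty$.

Let $\Gamma=(4\pi^2|x|^2)^{-1}$ be the fundamental solution of $-\Delta$. Antisymmetry is used only in the next lemma.

\begin{lemma}\label{lem:kato}
Let $y\in L^2(\rr^4,\rr^n)$, $\omega\in L^2(\rr^4,so_n)$ and $G\in L^1(\rr^4,\rr^n)$ satisfy $\Delta y+\omega y=G$. Then
$$y=\Gamma*(\omega y-G)\qquad\text{and}\qquad|y|\le\Gamma*|G|.$$
\end{lemma}

\begin{proof}
The function $y-\Gamma*(\omega y-G)$ is harmonic and lies in $L^{2,\infty}$, so it vanishes. For $\tau>0$, the function $\Phi(\xi)=(\tau^2+|\xi|^2)^{1/2}$ is convex. Hence $\Delta\Phi(y)\ge\nabla\Phi(y)\cdot\Delta y$ for smooth $y$. This passes to our $y$ by mollification, because $\Delta y\in L^1$ and $\nabla\Phi$ is bounded and continuous. Since $y\cdot\omega y=0$,
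$$\Delta\Phi(y)\ge\frac{y\cdot(G-\omega y)}{\Phi(y)}\ge-|G|.$$
Letting $\tau\to0$ shows that $|y|-\Gamma*|G|$ is subharmonic. At almost every $x$ it is therefore at most the mean of $|y|$ over $B_M(x)$, which tends to zero as $M\to\infty$.
\end{proof}

\begin{theorem}[$\varepsilon$-regularity and energy gap]\label{thm:local}
There are $\varepsilon\in(0,1)$ and $C$, depending only on $n$, with the following properties.
\begin{enumerate}
\item If $\LL_Qu=f$ in $B=B_\rho(x)$, with $\rho\le1$ and $[Q]_B\le\varepsilon$, then
$$\osc_{B_{\rho/2}(x)}u\le C\big(E(u;B)+\|f\|_{L\log L(B)}\big).$$
\item A sequence of solutions satisfying \eqref{eq:bound} and $[Q_k]_{B_1}\le\varepsilon$ is precompact in $W^{2,2}(B_{1/2})$.
\item If $\LL_Qu=0$ in $\rr^4$, $E(u;\rr^4)<\infty$ and $[Q]_{\rr^4}\le\varepsilon$, then $u$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\LL_Qu=f$ in $B_1$ with $[Q]_{B_1}\le\varepsilon$, and write $E=E(u;B_1)$. Subtract the mean of $u$, so that $\|u\|_{L^{12}}\le CE$. Functions on $B_1$ are extended by zero.

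\step{Step 1: A pointwise bound for the Laplacian.}
Fix $\eta\in C_c^\infty(B_1,[0,1])$ with $\eta=1$ on $B_{1/2}$. Put
$$U=\eta u,\qquad\xi=\Delta u-V\cdot\nabla u\in L^2,\qquad\zeta=2\nabla\eta\cdot\nabla u+u\Delta\eta\in L^4.$$
The product rule gives $\LL_QU=\eta f+\Delta g_0+\divv g_1+g_2$, where
\begin{gather*}
g_0=\zeta-(V\cdot\nabla\eta)u,\qquad g_1=(2\xi-Pu)\nabla\eta,\\
g_2=\omega\zeta-\xi\Delta\eta-P\nabla u\cdot\nabla\eta-(F\cdot\nabla\eta)u.
\end{gather*}
By H\"older's inequality, $\|g_0\|_{L^3}+\|g_1\|_{L^{12/7}}+\|g_2\|_{L^{6/5}}\le CE$. Split
\begin{equation}\label{eq:split}
\Delta U=z+y,\qquad z=V\cdot\nabla U+g_0-\divv\big(\Gamma*(P\nabla U+g_1)\big).
\end{equation}
Then $z,y\in L^2(\rr^4)$ and
$$\Delta y+\omega y=G:=-\omega z+F\cdot\nabla U+\eta f+g_2\in L^1(\rr^4).$$
Lemma \ref{lem:kato} yields $|\Delta U|\le|z|+I_2|G|$.

Define two positive linear operators on functions on $B_1$:
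$$Zg=|V|\,I_1g+I_1(|P|\,I_1g),\qquad Tg=Zg+I_2\big(|\omega|\,Zg+|F|\,I_1g\big).$$
Since $|\nabla U|\le I_1|\Delta U|$, we have $|z|\le Z|\Delta U|+h_0$, where $h_0=|g_0|+I_1|g_1|$. Therefore
\begin{equation}\label{eq:pointwise}
|\Delta U|\le T|\Delta U|+I_2|f|+h\quad\text{in }B_1,
\end{equation}
where $h=h_0+I_2(|\omega|h_0+|g_2|)$ satisfies $\|h\|_{L^3}\le CE$.

\step{Step 2: Iteration.}
Proposition \ref{prop:lorentz} gives the two rows of the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
g&I_1g&|P|\,I_1g&Zg&|\omega|\,Zg+|F|\,I_1g&Tg\\\hline
L^{2,\infty}&L^{4,\infty}&L^{4/3,2}&L^2&L^1&L^{2,\infty}\\
L^3&L^{12}&L^{12/7}&L^3&L^{6/5}&L^3
\end{array}
$$
Every term of $T$ contains a coefficient. We can therefore fix $\varepsilon$ so that $T$ has norm at most $\frac12$ on both $L^{2,\infty}(B_1)$ and $L^3(B_1)$. As $T$ preserves inequalities and $T^m|\Delta U|\to0$ in $L^{2,\infty}$, iteration of \eqref{eq:pointwise} gives
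\begin{equation}\label{eq:majorant}
|\Delta U|\le S|f|+H,\qquad S=\sum_{m\ge0}T^mI_2,\qquad H=\sum_{m\ge0}T^mh.
\end{equation}
Here $\|H\|_{L^3}\le CE$, and $S$ is a positive integral operator on $B_1$ that maps $L^1\to L^{2,\infty}$ and $L^{6/5}\to L^3$.

We pass to $L\log L$ by the level set argument of Yano \cite{Yano}. If $A\subset B_1$ has measure $\mu$, then $(S\one_A)^*(t)\le C\min(\mu t^{-1/2},\mu^{5/6}t^{-1/3})$. Integrating against $t^{-1/2}dt$ over $(0,\mu)$ and $(\mu,|B_1|)$ gives $\|S\one_A\|_{L^{2,1}}\le C\mu\log(2+1/\mu)$. Since $|f|=\int_0^\infty\one_{\{|f|>s\}}\,ds$,
\begin{equation}\label{eq:L21}
\big\|S|f|\big\|_{L^{2,1}}\le C\int_0^\infty\!\int_0^{|\{|f|>s\}|}\log(2+1/t)\,dt\,ds=C\|f\|_{L\log L}.
\end{equation}

\step{Step 3: Conclusions.}
We have $|U|\le I_2|\Delta U|\le C\|\Delta U\|_{L^{2,1}}$. So (1) follows from \eqref{eq:majorant}, \eqref{eq:L21} and scaling.

For (2), put $f_k^M=|f_k|\one_{\{|f_k|>M\}}$. By \eqref{eq:L21} and Lemma \ref{lem:LlogL},
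$$\|Sf_k^M\|_{L^2}^2\le C\|Sf_k^M\|_{L^{2,1}}\|Sf_k^M\|_{L^{2,\infty}}\le C\Lambda\|f_k^M\|_{L^1}\to0$$
as $M\to\infty$, uniformly in $k$. For fixed $M$, the rest of the majorant in \eqref{eq:majorant} is bounded in $L^3$. Hence $|\Delta U_k|^2$ is equi-integrable. Next, $u_k$, $\nabla u_k$ and $V_k$ are precompact in $L^2(B_1)$, and convolution with $\Gamma$ or $\nabla\Gamma$ is compact on $L^1(B_1)$. By \eqref{eq:split} and the formula $y=\Gamma*(\omega y-G)$, the sequence $\Delta U_k$ is precompact in $L^1$. By Vitali's theorem it is precompact in $L^2$. This proves (2), because $\|\nabla^2\varphi\|_{L^2}=\|\Delta\varphi\|_{L^2}$ on $W_0^{2,2}(B_1)$.

For (3), rescale \eqref{eq:majorant} to obtain $\|\Delta u\|_{L^3(B_{M/2})}\le CM^{-2/3}E(u;\rr^4)$, and let $M\to\infty$. Then $\nabla u$ is harmonic and in $L^4(\rr^4)$, so it is zero.
\end{proof}

We keep this $\varepsilon$ for the rest of the paper.

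\begin{theorem}[Weak compactness]\label{thm:weak}
Let $\Omega\subset\rr^4$ be open and $\Sigma\subset\Omega$ finite. Let $(u_k,Q_k,f_k)$ be solutions that are locally bounded in $\Omega$ in the norms of \eqref{eq:bound} and converge weakly to $(u,Q,f)$. Suppose that each point of $\Omega\setminus\Sigma$ has a neighbourhood on which $[Q_k]\le\varepsilon$ for large $k$. Then $u_k\to u$ in $W^{2,2}_\loc(\Omega\setminus\Sigma)$, and $\LL_Qu=f$ in $\Omega$.
\end{theorem}

\begin{proof}
The strong convergence follows from Theorem \ref{thm:local}(2). It allows us to pass to the limit in \eqref{eq:weak} when $\psi$ vanishes near $\Sigma$. Take a smooth $\chi$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$, and set $\chi_m(x)=\prod_{p\in\Sigma}\chi(m^{-1}\log|x-p|)$. Then $\|\nabla\chi_m\|_{L^4}+\|\nabla^2\chi_m\|_{L^2}\le Cm^{-1/2}$. For $\psi\in C_c^\infty(\Omega)$, we thus have $\chi_m\psi\to\psi$ in $W^{2,2}$ and boundedly almost everywhere. So \eqref{eq:weak} holds for $\psi$ too.
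\end{proof}

\section{Estimate of the angular Hessian in an annular region}\label{sec:annulus}

Fix a centre $a$, and let $A_j=\{2^j\le r<2^{j+1}\}$ for $j\in\mathbb Z$. We bound the angular energy of a long annulus by the largest energy of its dyadic pieces.

\begin{theorem}\label{thm:neck}
Let $(u,Q,f)$ be a solution in $B_1$ satisfying \eqref{eq:bound}. Let $N=\{s<r<t\}\subset B_1$ with $t>64s>0$, and let $0<c\le\frac12$. Suppose that $[Q]_B\le\varepsilon$ for every ball $B=B_{c|x-a|}(x)$ contained in $N$. Put
$$\sigma=\max_{A_j\subset N}E(u;A_j),\qquad N'=\{8s<r<t/8\}.$$
Then, with $C=C(n,\Lambda,c)$,
$$\|\nabla\nabla^Tu\|_{L^2(N')}^2+\|\nabla u\|_{L^4(N')}\le C\big(\sigma^{1/2}+\|f\|_{L^1(N)}\big).$$
\end{theorem}

\begin{proof}
Let $J$ be the set of $j$ for which $\tilde A_j=A_{j-1}\cup A_j\cup A_{j+1}$ lies in $N$. The annuli $A_j$, $j\in J$, cover $N''=\{4s<r<t/4\}$. Write $E_j=E(u;A_j)$ and $o_j=\osc_{A_j}u$. Proposition \ref{prop:lorentz}(3) and scaling give $E_j\le C(\|\nabla^2u\|_{L^2(A_j)}+\|r^{-1}\nabla u\|_{L^2(A_j)})$. By \eqref{eq:hardy} we obtain
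\begin{equation}\label{eq:sums}
\sum_{A_j\subset N}E_j^2\le C,\qquad\|\nabla u\|_{L^4(N'')}^4\le C\sum_{j\in J}E_j^4\le C\sigma^2.
\end{equation}
This proves the bound on $\nabla u$, and shows that $\sigma\le C$.

For $j\in J$, cover the connected set $A_j$ by $C(c)$ balls $B_{c|x-a|/2}(x)$ with $x\in A_j$. Their doubles lie in $\tilde A_j$, so Theorem \ref{thm:local}(1) gives $o_j\le C(E(u;\tilde A_j)+\|f\|_{L\log L(\tilde A_j)})$. By Lemma \ref{lem:LlogL}, $\sum_{j\in J}\|f\|_{L\log L(\tilde A_j)}\le C$. Hence
\begin{equation}\label{eq:osc}
\sum_{j\in J}o_j^2\le C.
\end{equation}

Let $\bar u$ be the average of $u$ over all rotations about $a$, and let $v=u-\bar u$. Choose a radial cutoff $\eta\in C_c^\infty(N'',[0,1])$ with $\eta=1$ on $N'$ and $r|\nabla\eta|+r^2|\nabla^2\eta|\le C$. Put $\psi=\eta^2v$. Averaging does not increase $E(\cdot\,;A_j)$, and $v$ has mean zero on $A_j$. So Poincar\'e's inequality gives, for $j\in J$,
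\begin{equation}\label{eq:pieces}
E(v;A_j)+E(\eta v;A_j)+E(\psi;A_j)\le CE_j.
\end{equation}
Also $|\psi|\le o_j$ on $A_j$. In particular, $\|\Delta\psi\|_{L^2}+\|\nabla\psi\|_{L^4}+\|\psi\|_{L^\infty}\le C$.

Now test \eqref{eq:weak} with $\psi$. The function $\Delta\psi$ has mean zero on spheres about $a$, so it is orthogonal to $\Delta\bar u$. Moreover, $\Delta v\cdot\Delta\psi=|\Delta(\eta v)|^2$ outside $N''\setminus N'$, and this set meets at most four of the $A_j$. By \eqref{eq:pieces},
$$\int\Delta u\cdot\Delta\psi=\int\Delta v\cdot\Delta\psi\ge\|\Delta(\eta v)\|_{L^2}^2-C\sigma^2.$$
On the right of \eqref{eq:weak}, the terms containing $V$, $P$ and $F$ are at most $C\|\nabla u\|_{L^4(N'')}\le C\sigma^{1/2}$, by H\"older's inequality and \eqref{eq:sums}. The term containing $f$ is at most $C\|f\|_{L^1(N)}$. For the remaining term, \eqref{eq:osc} and the Cauchy-Schwarz inequality give
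$$\int|\omega||\Delta u||\psi|\le C\sigma\sum_{j\in J}\|\omega\|_{L^2(A_j)}\,o_j\le C\sigma.$$
Therefore $\|\Delta(\eta v)\|_{L^2}^2\le C(\sigma^{1/2}+\|f\|_{L^1(N)})$. Finally, $\nabla^Tu=\nabla^T(\eta v)$ on $N'$, and $\eta v\in W_0^{2,2}(B_1)$. By \eqref{eq:hardy},
\[
\|\nabla\nabla^Tu\|_{L^2(N')}\le CE(\eta v;B_1)\le C\|\Delta(\eta v)\|_{L^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

A \emph{scale} is a sequence $(x_k,\rho_k)$ such that $x_k$ converges to a point of $B_1$ and $0<\rho_k\to0$. Two scales are \emph{equivalent} if
$$\frac{\rho_k}{\rho_k'}+\frac{\rho_k'}{\rho_k}+\frac{|x_k-x_k'|}{\rho_k+\rho_k'}$$
is bounded, and \emph{separated} if it tends to infinity.

Given a scale, rescale the sequence by \eqref{eq:scale}, and subtract from $\hat u_k$ its mean over the unit ball. The rescaled triples are locally bounded in $\rr^4$ in the norms of \eqref{eq:bound}, and $\hat f_k\to0$ in $L^1_\loc$ by Lemma \ref{lem:LlogL}. A subsequence of $(\hat u_k,\hat Q_k)$ therefore converges weakly on every ball to a pair $(\theta,\hat Q)$, which we call a \emph{blow-up limit}. By lower semicontinuity, it has the integrability stated in Theorem \ref{thm:main}(i), and $E(\theta;\rr^4)<\infty$.

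\begin{proposition}[Choice of scales]\label{prop:scales}
Along a subsequence, there are pairwise separated scales $(a_k^i,\lambda_k^i)$, $1\le i\le l$, with the following properties.
\begin{enumerate}
\item For each compact $K\subset B_1$ there is $c\in(0,\frac14)$ such that, for large $k$ and all $x\in K$, the ball $B=B_{2cd_k(x)}(x)$ lies in $B_1$ and $[Q_k]_B\le\varepsilon$.
\item Every blow-up limit, at any scale, satisfies $\LL_{\hat Q}\theta=0$ in $\rr^4$.
\item If that scale is separated from all the $(a_k^i,\lambda_k^i)$, then $\theta$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a ball \emph{admissible} if it lies in $B_1$ and its radius is an integer power of $2$.

\step{Step 1: Selection.}
Fix $k$. Having chosen $D_k^1,\dots,D_k^m$, with $m\ge0$, let $D_k^{m+1}$ be an admissible ball of least radius such that
$$[Q_k]_{D_k^{m+1}\setminus(D_k^1\cup\dots\cup D_k^m)}>\varepsilon.$$
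Stop if there is no such ball. A least radius exists, because $[Q_k]\le\varepsilon$ on all sufficiently small balls. By \eqref{eq:count}, the process stops after at most $C(\Lambda/\varepsilon)^4$ steps. Every admissible ball $B$ satisfies
\begin{equation}\label{eq:greedy}
[Q_k]_{B\setminus D(B)}\le\varepsilon,
\end{equation}
where $D(B)$ is the union of the chosen balls whose radius is at most that of $B$. Otherwise $B$ would have been a candidate at the first step at which we stopped or chose a larger ball.

Pass to a subsequence along which the number of balls is constant and their centres and radii converge. Some of the sequences $(D_k^m)_k$ are then scales, and we may assume that any two of these are equivalent or separated. Keep one from each equivalence class, and call these $(a_k^i,\lambda_k^i)$. If there are none, take the single scale $(0,1/k)$.

\step{Step 2: Proof of (1) and (2).}
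For large $k$, each chosen ball $B_{\mu_k}(b_k)$, whether kept or not, satisfies
$$d_k(x)\le C_K(\mu_k+|x-b_k|)\qquad\text{for }x\in K.$$
If $(b_k,\mu_k)$ is a scale, this holds because it is equivalent to one that was kept. If not, the right side is bounded away from zero, while $d_k\le3$. Consequently, an admissible ball $B=B_\rho(x)$ with $x\in K$ and $3C_K\rho\le d_k(x)$ does not meet $D(B)$. Now \eqref{eq:greedy} gives (1).

Let $(\theta,\hat Q)$ be a blow-up limit at $(x_k,\rho_k)$. Along a subsequence, each $(a_k^i-x_k)/\rho_k$ converges or tends to infinity. Let $\Sigma$ be the set of finite limits. For $p\notin\Sigma$ we have $\liminf_kd_k(x_k+\rho_kp)/\rho_k>0$. By (1), $[\hat Q_k]\le\varepsilon$ on a fixed ball about $p$ for large $k$. So (2) follows from Theorem \ref{thm:weak}.

\step{Step 3: Proof of (3).}
Fix $M$, and apply \eqref{eq:greedy} to the admissible ball $B$ with centre $x_k$ and radius in $[M\rho_k,2M\rho_k)$. Along a subsequence, the balls of $D(B)$ that meet $B$ have fixed indices. Each of them is a scale equivalent to one that was kept, so it is separated from $(x_k,\rho_k)$. This forces its radius to be $o(\rho_k)$. After rescaling, and along a further subsequence, these balls shrink to finitely many points. By lower semicontinuity, $[\hat Q]\le\varepsilon$ on every compact subset of $B_M$ that avoids these points. Monotone convergence gives $[\hat Q]_{B_M}\le\varepsilon$, and then $[\hat Q]_{\rr^4}\le\varepsilon$. Apply Theorem \ref{thm:local}(3).
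\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the scales of Proposition \ref{prop:scales}. Pass to a subsequence along which each has a blow-up limit $(\theta^i,Q^i)$, and $(u_k,Q_k,f_k)$ converges weakly. For $f_k$ this uses Lemma \ref{lem:LlogL} and the Dunford-Pettis theorem. The same lemma and the convexity of $t\log(1+t)$ give $f_\infty\in L\log L$. Proposition \ref{prop:scales}, and Theorem \ref{thm:weak} with $\Sigma=\{a^1,\dots,a^l\}$, now give every assertion except \eqref{eq:main}.

To prove \eqref{eq:main}, we may assume that $K$ contains all the $a^i$ in its interior. Let $c$ be as in Proposition \ref{prop:scales}(1).

\step{Step 1: The remainder is small on balls of radius $cd_k$.}
We claim that
\begin{equation}\label{eq:tau}
\tau_k:=\sup_{x\in K}E\big(R_k;B_{cd_k(x)}(x)\big)\to0.
\end{equation}
Take any subsequence and any points $x_k\in K$. Put $\rho_k=d_k(x_k)$ and $B^k=B_{c\rho_k}(x_k)$. It suffices to find a further subsequence along which $E(R_k;B^k)\to0$. We may assume that $x_k$ and $\rho_k$ converge. If $\lim\rho_k>0$, the balls $B^k$ eventually lie in a fixed compact subset of $B_1\setminus\{a^1,\dots,a^l\}$. On that set $u_k\to u_\infty$ strongly and the energy of each $\theta_k^i$ tends to zero, as required.

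Suppose that $\rho_k\to0$, so that $E(u_\infty;B^k)\to0$. Let $\theta$ be a blow-up limit at $(x_k,\rho_k)$. By Theorem \ref{thm:local}(2), $\hat u_k\to\theta$ strongly in $W^{2,2}(B_c)$. At this scale $\theta_k^i$ becomes $\theta^i(b_k+t_k\,\cdot)$, where
$$b_k=(x_k-a_k^i)/\lambda_k^i,\qquad t_k=\rho_k/\lambda_k^i\le1+|b_k|.$$
Along a subsequence, each $i$ falls into one of two cases.
\begin{itemize}
\item $|b_k|\to\infty$ or $t_k\to0$. The two scales are separated, and $E(\theta_k^i;B^k)=E(\theta^i;B_{ct_k}(b_k))\to0$.
\item $(b_k,t_k)\to(b,t)$ with $t>0$. The two scales are equivalent. Then $\theta^i(b_k+t_k\,\cdot)$ converges strongly in $W^{2,2}(B_c)$ to $\theta^i(b+t\,\cdot)$, which equals $\theta$ up to a constant.
\end{itemize}
The second case occurs for at most one $i$. If it does not occur, $\theta$ is constant by Proposition \ref{prop:scales}(3). Either way $E(R_k;B^k)\to0$, which proves \eqref{eq:tau}.

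\step{Step 2: The necks.}
Fix $i$, and compute $r$ and $\nabla^T$ with the centre $a_k^i$. Put $s_k^m=\lambda_k^m+|a_k^m-a_k^i|$ and
$$N_k(L)=\{L\lambda_k^i<r<1/L\}\setminus\bigcup_{m=1}^l\{s_k^m/L\le r\le Ls_k^m\}.$$
For large $L$ and $k$, this is a union of at most $l$ disjoint annuli contained in $K$. On it,
\begin{equation}\label{eq:dist}
d_k\ge\min_m|r-s_k^m|\ge r/2.
\end{equation}
We also have
\begin{equation}\label{eq:tails}
\lim_{L\to\infty}\limsup_{k\to\infty}\Big(E\big(u_k-R_k;N_k(L)\big)+\|f_k\|_{L^1(N_k(L))}\Big)=0.
\end{equation}
For the contributions of $u_\infty$ and $f_k$, this follows from $|N_k(L)|\le CL^{-4}$. For that of $\theta_k^m$, put $b=(a_k^i-a_k^m)/\lambda_k^m$. The map $x\mapsto(x-a_k^m)/\lambda_k^m$ sends $N_k(L)$ into
$$B_{(1+|b|)/L}(b)\cup(\rr^4\setminus B_L).$$
The part of this set in any fixed ball has measure tending to zero as $L\to\infty$, uniformly in $b$. Since $E(\theta^m;\rr^4)<\infty$, \eqref{eq:tails} follows.

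By \eqref{eq:dist} and Proposition \ref{prop:scales}(1), Theorem \ref{thm:neck} applies to $u_k$ on each component $N$ of $N_k(L)$ for which $N'$ is nonempty. These sets $N'$ cover $N_k(8L)$. Also by \eqref{eq:dist}, each dyadic annulus in $N$ is covered by $C(c)$ of the balls in \eqref{eq:tau}. Thus
$$\sigma\le C\tau_k+E\big(u_k-R_k;N_k(L)\big).$$
Use Theorem \ref{thm:neck} for $u_k$, and \eqref{eq:hardy} for $u_k-R_k$. With \eqref{eq:tau} and \eqref{eq:tails}, this gives
\begin{equation}\label{eq:necks}
\lim_{L\to\infty}\limsup_{k\to\infty}\Big(\|\nabla\nabla^TR_k\|_{L^2(N_k(8L))}+\|\nabla R_k\|_{L^4(N_k(8L))}\Big)=0.
\end{equation}

\step{Step 3: The complement of the necks.}
Let $K_k^i=\{x\in K:d_k(x)=\lambda_k^i+r\}$, and put $s_k^0=1$. The set $K_k^i\setminus N_k(8L)$ is covered by the $l+2$ pieces
$$K_k^i\cap\{r\le8L\lambda_k^i\},\qquad K_k^i\cap\{s_k^m/(8L)\le r\le8Ls_k^m\}\quad(0\le m\le l).$$
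On each piece, $d_k=\lambda_k^i+r$ is at least the diameter of the piece divided by $128L^2$. So each piece is covered by $C(c,L)$ of the balls in \eqref{eq:tau}. For fixed $L$ it follows that
$$E\big(R_k;K_k^i\setminus N_k(8L)\big)\le C(c,L,l)\,\tau_k\to0.$$
Together with \eqref{eq:hardy} and \eqref{eq:necks}, this gives
$$\|\nabla\nabla^TR_k\|_{L^2(K_k^i)}+\|\nabla R_k\|_{L^4(K_k^i)}\to0.$$
The sets $K_k^1,\dots,K_k^l$ cover $K$, so \eqref{eq:main} follows.
\end{proof}

\section{Proof of Proposition \ref{prop:example}}\label{sec:example}

The example is a fourth order counterpart of the failure of radial quantization in \cite{LaR2}. Logarithmic terms also appear in the analysis of biharmonic necks; see \cite{Mic}.

\begin{proof}[Proof of Proposition \ref{prop:example}]
For $\phi=\log(1+|x|^2)$, a direct computation gives
$$\Delta^2\phi=-\frac{96}{(1+|x|^2)^4}=F\cdot\nabla\phi,\qquad F(x)=-\frac{48\,x}{|x|^2(1+|x|^2)^3}.$$
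Here $F\in L^1\cap L^2(\rr^4)\subset L^{\frac43,1}(\rr^4)$. Put $c_k=(\log k)^{-1/2}$. Up to a constant, $u_k=c_k\phi(k\,\cdot)$. Hence $u_k$ solves \eqref{eq:system} with $F_k=k^3F(k\,\cdot)$ and $V_k=w_k=\omega_k=f_k=0$. We have $u_k\to0$ in $W^{1,2}(B_1)$, and
$$\nabla^2u_k=\frac{2c_k}{k^{-2}+|x|^2}\Big(\mathrm{Id}-\frac{2\,x\otimes x}{k^{-2}+|x|^2}\Big)$$
is bounded in $L^2(B_1)$. So \eqref{eq:bound} holds, and $u_\infty=0$.

Let $g_k=c_k|x|^{-2}\one_{\{2/k<|x|<1/2\}}$. Then $\|g_k\|_{L^2}^2\to2\pi^2$ and $\|g_k\|_{L^{2,\infty}}\to0$. For $|x|>2/k$, every eigenvalue of the matrix in parentheses has modulus at least $\frac35$. Hence $|(\nabla^2u_k)X_k|\ge g_k/2$.

Given $\delta>0$, write $|\nabla^2\theta^i|=h_1+h_2$ with $h_1\in L^{2,1}$ and $\|h_2\|_{L^2}\le\delta$. Both norms are invariant under the rescaling of Hessians, so
$$\int g_k|\nabla^2\theta_k^i|\le C\|g_k\|_{L^{2,\infty}}\|h_1\|_{L^{2,1}}+\delta\|g_k\|_{L^2}.$$
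Since $\delta$ is arbitrary, the left side tends to zero. Therefore
$$\|g_k\|_{L^2}\,\|(\nabla^2R_k)X_k\|_{L^2(B_{1/2})}\ge\int g_k\,|(\nabla^2R_k)X_k|\ge\tfrac12\|g_k\|_{L^2}^2-o(1),$$
and the lower limit in the proposition is at least $\pi/\sqrt2$.
\end{proof}

\end{document}
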